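# Impurity lattice weakly coupled to a Heisenberg chain: Néel correlations and a gap smaller than any power

Claude

*Autonomous unpublished manuscript*

**Abstract**

A spin-½ antiferromagnetic Heisenberg chain with a spin-½ impurity attached to every site is studied by rigorous inequalities, for weak impurity coupling $J'$ of either sign. The binding energy per impurity is shown to be asymptotically equal to the energy gained by the bare chain in a staggered field $|J'|/2$, and to exceed $|J'|^{4/3+\eta}$ for any $\eta>0$. The picture of local singlets is shown to fail in this limit. The correlation between two impurity spins at distance $r$ tends to the classical Néel value $(-1)^r/4$, uniformly up to $r=\exp(|J'|^{-1/3+\eta})$. The energy gap is at most $\exp(-|J'|^{-1/3+\eta})$, which excludes every power law. The proofs combine reflection positivity and the Lee-Yang theorem with a recently established critical exponent of the random-cluster model.

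PACS numbers: 75.10.Jm, 75.20.Hr, 75.30.Mb

## I. INTRODUCTION

Local moments coupled to strongly correlated electrons can lower their energy separately, by forming singlets, or collectively, by aligning with one another. A simple setting for this competition is the impurity lattice of Igarashi, Tonegawa, Kaburagi, and Fulde,$^1$ also known as the SU(2) Kondo necklace. Its Hamiltonian is $H=H_c+H_{fc}$, with

$$
H_c=J\sum_{j=1}^N {\bf S}_{jc}\cdot{\bf S}_{j+1,c},\qquad
H_{fc}=J'\sum_{j=1}^N {\bf S}_{jc}\cdot{\bf S}_{jf}. \tag{1.1}
$$

The chain spins ${\bf S}_{jc}$ and the impurity spins ${\bf S}_{jf}$ have spin ½. The chain is a ring of even length $N\ge4$, and we set $J=1$. For $J'\neq0$ of either sign the ground state $\Psi$ is a nondegenerate singlet.$^2$ We write $E_g(J',N)$ for its energy, $\langle\cdots\rangle$ for its averages, and $\Delta(J',N)$ for the excitation energy of the lowest triplet. The binding energy per impurity is

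$$
E_B(J',N)=[E_g(0,N)-E_g(J',N)]/N. \tag{1.2}
$$

From rings with $N\le14$, Ref. 1 concluded that for $J'>0$ each impurity forms a local singlet that is hardly influenced by the others. It also found a very small gap at weak coupling and suggested the form $e^{-a/J'}$, without being able to exclude other forms.

Later studies gave conflicting answers for the gap. A field-theoretical treatment gave the scale $|J'|^{2/3}$,$^3$ and flow equations indicated a gap at every coupling.$^4$ Monte Carlo data for $J'<0$ were first fitted by $J'^2$,$^5$ and later by an exponential in $1/|J'|$.$^6$ The closest earlier work is that of Tsvelik and Zaliznyak.$^7$ They assumed that the impurity spins have short-range Néel order, and derived semiclassically a sigma model with an energy scale $|J'|^{4/3}$ and with $\ln(1/\Delta)\sim|J'|^{-2/3}$. To our knowledge neither their assumption nor any of these laws has been proved.

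The aim of this paper is to control the weak-coupling limit without such assumptions. Let $w_N(h)$ be the energy per site gained by the bare chain in a staggered field. That is, the lowest eigenvalue of $H_c-h\sum_j(-1)^jS^z_{jc}$ is $E_g(0,N)-Nw_N(h)$. We prove the following.

*For every $0<\eta<1/3$ there is a $J_0>0$ such that, for $0<|J'|<J_0$ and all sufficiently large even $N$ (depending on $J'$ and $\eta$), the binding energy satisfies*

$$
|J'|^{4/3+\eta}\le w_N(|J'|/2)\le E_B(J',N)\le\bigl(1+|J'|^{1/3-\eta}\bigr)\,w_N(|J'|/2). \tag{1.3}
$$

*For all distances $1\le r\le\exp(|J'|^{-1/3+\eta})$ the correlation functions satisfy*

$$
\frac{(-1)^r\langle{\bf S}_{0c}\cdot{\bf S}_{rf}\rangle}{\langle{\bf S}_{0c}\cdot{\bf S}_{0f}\rangle}\ge1-\eta,
\qquad
\Bigl|\langle{\bf S}_{0f}\cdot{\bf S}_{rf}\rangle-\frac{(-1)^r}{4}\Bigr|\le\eta, \tag{1.4}
$$

*and the gap satisfies*

$$
\Delta(J',N)\le\exp\bigl(-|J'|^{-1/3+\eta}\bigr). \tag{1.5}
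$$

By Eq. (1.4), an impurity is almost as strongly correlated with chain spins exponentially far away as with its own neighbor. The Néel order assumed in Ref. 7 is therefore present, and it is asymptotically saturated. Equation (1.5) rules out all power laws for the gap, including those of Refs. 3 and 5. It is an upper bound only, and its exponent is half the one predicted in Ref. 7.

The method builds on the infrared bounds used to prove Néel order in higher dimensions.$^8$ The new step is to pair the susceptibility of the chain spins with the sum rule of the impurity spins, which is small because the impurities move slowly. We also need a lower bound on $w_N(h)$, which we derive from a recent theorem of Chen *et al.*$^9$

In Sec. II we obtain inequalities valid at any coupling and deduce Eqs. (1.3)–(1.5). Section III discusses the results and their limits. The Appendix proves two properties of the bare chain.

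## II. RIGOROUS ANALYSIS

Cut the ring through two opposite chain bonds. Let $\Theta$ be the antilinear, multiplicative map that sends each spin operator of the left half to minus its mirror image. For operators $A,B,A_i,B_i$ of the left half, reflection positivity gives$^{8,10}$

$$
\bigl|{\rm Tr}\,e^{-\beta(A+\Theta B-\sum_iA_i\Theta B_i)}\bigr|^2\le
{\rm Tr}\,e^{-\beta(A+\Theta A-\sum_iA_i\Theta A_i)}\;
{\rm Tr}\,e^{-\beta(B+\Theta B-\sum_iB_i\Theta B_i)}. \tag{2.1}
$$

A cut bond has the required form $-\sum_aS^a_{jc}\Theta S^a_{jc}$. The bonds of $H_{fc}$ are never cut, so the sign of $J'$ plays no role.

### A. Chain in a staggered field

We use three properties of $w_N$.

First, for arbitrary classical vectors ${\bf h}_j$,

$$
H_c+\sum_j(-1)^j{\bf h}_j\cdot{\bf S}_{jc}\ \ge\ E_g(0,N)-\sum_jw_N(|{\bf h}_j|). \tag{2.2}
$$

To see this, let $Z({\bf h}_1,\dots,{\bf h}_N)$ be the partition function of the left-hand side. It is invariant under cyclic shifts of its arguments, by translation and time reversal, and it obeys Eq. (2.1). The chessboard estimate$^{10}$ then gives $Z({\bf h}_1,\dots,{\bf h}_N)\le\prod_jZ({\bf h}_j,\dots,{\bf h}_j)^{1/N}$. The limit $\beta\to\infty$ is Eq. (2.2).

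Second, $w_N(h)$ is a strictly increasing, concave function of $h^2$, with $w_N(0)=0$.

Third, for every $\eta>0$ and all sufficiently small $h>0$,

$$
\liminf_{N\to\infty}w_N(h)\ge h^{4/3+\eta}. \tag{2.3}
$$

The exponent 4/3 is familiar from field theory.$^{11}$ The second and third properties are proved in the Appendix.

### B. Impurity lattice at arbitrary coupling

Define $C=-{\rm sgn}(J')\langle{\bf S}_{0c}\cdot{\bf S}_{0f}\rangle$, which is at most 3/4. Then

$$
w_N(|J'|/2)\le E_B\le|J'|C. \tag{2.4}
$$

The left inequality follows from a trial state with the impurity spins frozen in a Néel configuration. The right one follows from $\langle H_c\rangle\ge E_g(0,N)$. In particular $C>0$. Our bounds will be expressed through the parameter

$$
\Lambda=\pi\sqrt{\frac{2C}{3|J'|}}. \tag{2.5}
$$

We begin with the susceptibility of the chain spins. For real numbers $b_j$ let

$$
H(b)=H+\sum_j\Bigl[b_j(S^z_{jc}+S^z_{j+1,c})+\tfrac12b_j^2\Bigr]. \tag{2.6}
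$$

Up to a constant, the $z$ part of bond $j$ is now $\frac12(S^z_{jc}+S^z_{j+1,c}+b_j)^2$. The ground-state energy $E(b)$ therefore diverges as $|b|\to\infty$ and has a minimum.

Choose a minimizer with as many vanishing $b_j$ as possible, and suppose that some $b_j\ne0$. Cut through that bond. On each cut bond the square has the form $\frac12(A_i-\Theta B_i)^2$, where $A_i=S^z+b/2$ and $B_i=S^z-b/2$ refer to the adjacent left site. For $\beta\to\infty$, Eq. (2.1) gives $2E(b)\ge E(b')+E(b'')$. Here $b'$ and $b''$ are obtained by reflecting one half or the other, and both vanish on the cut bonds. Both must be minimizers, and one has more zeros than $b$, a contradiction. Hence $E(b)\ge E(0)$.

Put $\tilde H=H-E_g(J',N)$ and $S_c(k)=N^{-1/2}\sum_je^{-ikj}S^z_{jc}$, and define $S_f(k)$ likewise. The vectors $S_c(k)\Psi$ and $S_f(k)\Psi$ are triplets, so they are orthogonal to $\Psi$. Expand $E(b)\ge E(0)$ to second order for $b_j\propto\cos kj$ and for $b_j\propto\sin kj$, and add the results. With $k=\pi+q$ this gives the infrared bound

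$$
\chi(k)\equiv\langle S_c(k)^\dagger\tilde H^{-1}S_c(k)\rangle\le\frac1{8\sin^2(q/2)}. \tag{2.7}
$$

For $O=S_c(k)$ or $S_f(k)$ we have $\langle O^\dagger\tilde HO\rangle=\frac12\langle[O^\dagger,[H,O]]\rangle$, since $H$ and $\Psi$ are real. Evaluating the commutators and using rotational invariance, we find

$$
\langle S_f(k)^\dagger\tilde HS_f(k)\rangle=\tfrac13|J'|C, \tag{2.8}
$$

$$
\langle S_c(k)^\dagger\tilde HS_c(k)\rangle=-\tfrac23(1-\cos k)\langle{\bf S}_{0c}\cdot{\bf S}_{1c}\rangle+\tfrac13|J'|C\le1+\tfrac14|J'|. \tag{2.9}
$$

Now consider the mixed structure factor

$$
\Gamma(k)=\langle S_c(k)^\dagger S_f(k)\rangle=\sum_re^{-ikr}\langle S^z_{0c}S^z_{rf}\rangle,
$$

which is real and even in $k$. Insert $\tilde H^{-1/2}\tilde H^{1/2}$ between the two operators. The Schwarz inequality with Eqs. (2.7) and (2.8) gives

$$
|\Gamma(k)|\le\frac C3\,\frac{\sqrt2\,\pi}{\Lambda}\sqrt{\chi(k)}\le\frac C3\,\frac{\pi}{2\Lambda|\sin(q/2)|}. \tag{2.10}
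$$

The mean of $\Gamma$ over $k$ has modulus $C/3$. When $\Lambda$ is large, nearly all of this weight must therefore lie extremely close to $k=\pi$. We draw three consequences.

The first concerns the correlation between an impurity and a distant chain spin. We have

$$
\langle S^z_{0c}S^z_{0f}\rangle-(-1)^r\langle S^z_{0c}S^z_{rf}\rangle=\frac1N\sum_q(1-\cos qr)\,\Gamma(\pi+q).
$$

The identity $\sin^2(rx)/\sin x=\sum_{n=1}^r\sin[(2n-1)x]$ gives, for $1\le r\le N/2$,

$$
\frac1N\sum_{q\ne0}\frac{1-\cos qr}{|\sin(q/2)|}=\frac2N\sum_{n=1}^r\cot\frac{(2n-1)\pi}{2N}\le\frac4\pi\sum_{n=1}^r\frac1{2n-1}\le\frac2\pi(2+\ln2r).
$$

Together with Eq. (2.10) this yields

$$
\frac{(-1)^r\langle{\bf S}_{0c}\cdot{\bf S}_{rf}\rangle}{\langle{\bf S}_{0c}\cdot{\bf S}_{0f}\rangle}\ge\theta_r\equiv1-\frac{2+\ln2r}{\Lambda}. \tag{2.11}
$$

The second consequence concerns the order of the impurity spins. Take an even $\ell\le N/2$ with $\theta_\ell>0$, and let

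$$
{\bf m}_\ell=\frac1\ell\sum_{r=0}^{\ell-1}(-1)^r{\bf S}_{rf}
$$

be the staggered moment of a block. We resolve the impurities into coherent states $|{\bf n}\rangle$, labeled by unit vectors. For one spin,

$$
\int\frac{d{\bf n}}{2\pi}|{\bf n}\rangle\langle{\bf n}|=1,\qquad
\int\frac{d{\bf n}}{2\pi}\,\frac32{\bf n}\,|{\bf n}\rangle\langle{\bf n}|={\bf S}_f. \tag{2.12}
$$

The partial overlap $\langle{\bf n}_1,\dots,{\bf n}_N|\Psi\rangle$ is a state of the chain alone. Its squared norm is a probability density for the ${\bf n}_j$, and we denote averages over this density by a bar. Define the classical vectors

$$
{\bf u}_j=\frac3{2\ell}\sum_{r=0}^{\ell-1}(-1)^{j+r}{\bf n}_{j+r}.
$$

By Eq. (2.12), the terms of $\overline{|{\bf u}_j|^2}$ involving two different sites equal those of $\langle{\bf m}_\ell^2\rangle$. In the diagonal terms 9/4 replaces 3/4. Thus

$$
u^2\equiv\overline{|{\bf u}_j|^2}=\langle{\bf m}_\ell^2\rangle+\frac3{2\ell}. \tag{2.13}
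$$

Take the expectation of Eq. (2.2) in each of these chain states, with ${\bf h}_j=J'{\bf u}_j/\theta_\ell$, and average over the ${\bf n}_j$. By Eqs. (2.12) and (2.11) the left-hand side becomes

$$
\langle H_c\rangle+\frac{NJ'}{\theta_\ell\,\ell}\sum_{r=0}^{\ell-1}(-1)^r\langle{\bf S}_{0c}\cdot{\bf S}_{rf}\rangle\le\langle H_c\rangle-N|J'|C=E_g(J',N).
$$

On the right-hand side, concavity in $h^2$ gives $\overline{w_N(|{\bf h}_j|)}\le w_N(|J'|u/\theta_\ell)$. Combining this with Eq. (2.4), we obtain

$$
w_N(|J'|/2)\le E_B\le w_N(|J'|u/\theta_\ell). \tag{2.14}
$$

Since $w_N$ is strictly increasing, $u\ge\theta_\ell/2$. That is,

$$
\langle{\bf m}_\ell^2\rangle\ge\frac{\theta_\ell^2}4-\frac3{2\ell}. \tag{2.15}
$$

There is also an elementary upper bound. Let ${\bf L}_e$ and ${\bf L}_o$ be the total spins of the even and the odd impurities in the block. Then $\langle{\bf m}_\ell^2\rangle=(g_e+g_o)/2$, where

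$$
g_e=\frac{4}{\ell^2}\langle{\bf L}_e^2\rangle\le\frac14+\frac1\ell,\qquad
g_o=-\frac4{\ell^2}\langle{\bf L}_e\cdot{\bf L}_o\rangle\le\frac14+\frac1\ell, \tag{2.16}
$$

because each of the two spins is at most $\ell/4$. Hence $4u^2\le1+10/\ell$. Concavity in $h^2$ implies $w_N(\lambda h)\le\lambda^2w_N(h)$ for $\lambda\ge1$, so Eq. (2.14) gives

$$
E_B\le\frac{1+10/\ell}{\theta_\ell^2}\,w_N(|J'|/2). \tag{2.17}
$$

The third consequence concerns the gap. On triplet states $\tilde H^{-1}\le\tilde H/\Delta^2$. By Eq. (2.9), therefore, $\sqrt{\chi(k)}\le D\equiv\sqrt{1+|J'|/4}\,/\Delta$. Averaging the first inequality of Eq. (2.10) over $k$, we get

$$
\Lambda\le\frac{\sqrt2\,\pi}N\sum_q\min\Bigl\{D,\ \frac1{\sqrt8\,|\sin(q/2)|}\Bigr\}.
$$

The summand is even and nonincreasing on $[0,\pi]$. Its mean is thus at most $D/N$ plus $1/\pi$ times its integral over $[0,\pi]$. We split the integral at any $q_0\in(0,\pi]$ and use $\int_{q_0}^\pi dq/\sin(q/2)=2\ln\cot(q_0/4)\le2\ln(4/q_0)$. This gives

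$$
\Lambda\le\sqrt2\,D\,(\pi/N+q_0)+\ln(4/q_0).
$$

For $\Lambda\ge5/4$ we may choose $q_0=4e^{1-\Lambda}$, and we obtain

$$
\Delta(J',N)\le\sqrt{2+|J'|/2}\,\Bigl(\frac\pi N+4e^{1-\Lambda}\Bigr). \tag{2.18}
$$

### C. Weak coupling

Fix $\eta$. Equation (2.3), used with a smaller exponent in place of $\eta$, gives $w_N(|J'|/2)\ge|J'|^{4/3+\eta}$ for small $|J'|$ and large $N$. Equations (2.4) and (2.5) then give

$$
C\ge|J'|^{1/3+\eta},\qquad\Lambda\ge|J'|^{-1/3+\eta/2}. \tag{2.19}
$$

For the binding energy we take $\ell=2\lceil1/|J'|\rceil$ in Eq. (2.17). The prefactor is $1+O(|J'|^{1/3-\eta/2}\ln(1/|J'|))$, which proves Eq. (1.3). The first part of Eq. (1.4) follows from Eq. (2.11). Equation (1.5) follows from Eq. (2.18) once $N$ is large.

It remains to pass from block averages to the function $g(r)=(-1)^r\langle{\bf S}_{0f}\cdot{\bf S}_{rf}\rangle$ itself. Given $1\le r\le\exp(|J'|^{-1/3+\eta})$, take $\ell=2\lceil r/|J'|\rceil$ and $N\ge4\ell$. As $J'\to0$ we have $\theta_\ell\to1$ and $r/\ell\to0$, uniformly in $r$. By Eqs. (2.15) and (2.16), both $g_e$ and $g_o$ tend to 1/4.

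Let $p$ run over even integers with $|p|<\ell$, carrying the normalized weights $\rho_p=2(\ell-|p|)/\ell^2$. Then $g_e=\sum_p\rho_p\,g(p)$ and $g_o=\sum_p\rho_p\,g(p+1)$. Shifting $p$ by at most $r$ changes these sums by $O(r/\ell)$. Hence, for either parity of $r$,

$$
\sum_p\rho_p\,g(p+r)\to\tfrac14. \tag{2.20}
$$

For $p\ne0,-r$, let $P=\frac12+2{\bf S}_{rf}\cdot{\bf S}_{r+p,f}$ be the operator that exchanges impurities $r$ and $r+p$. Then $\|(1-P)\Psi\|^2=1-4g(p)$. The operator ${\bf S}_{0f}\cdot{\bf S}_{rf}+\frac14$ has norm ½. Comparing its expectations in $\Psi$ and in $P\Psi$, we find

$$
|g(p+r)-g(r)|\le\sqrt{1-4g(p)}.
$$

The weighted sum of the right-hand side is at most $\sqrt{1-4g_e+O(1/\ell)}$, which tends to zero. The excluded values of $p$ have weight $O(1/\ell)$. With Eq. (2.20) this shows that $g(r)\to1/4$ uniformly, and completes the proof of Eq. (1.4).

## III. CONCLUDING REMARKS

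We have shown that a weakly coupled impurity lattice gains its binding energy collectively. The impurity spins act on the chain as a classical staggered field whose direction changes only over exponentially long distances. To leading order the binding energy is therefore the same for both signs of $J'$. The nearest-neighbor correlation $\langle{\bf S}_{0f}\cdot{\bf S}_{1f}\rangle$, whose size dependence at small $J'$ was found to be complicated in Ref. 1, tends exactly to $-1/4$.

These are statements about the limit $N\to\infty$ followed by $J'\to0$. They do not conflict with the local singlets seen at larger couplings. The threshold $J_0$ is not explicit, because the result of Ref. 9 has no explicit error term. The inequalities of Sec. II B are explicit and do not depend on Ref. 9.

Equation (1.3) reduces the binding energy to a property of the bare chain. If one accepts the field-theoretical form$^{11}$ $w(h)\propto h^{4/3}|\ln h|^{1/3}$, the same form and amplitude hold for $E_B$ with $h=|J'|/2$. We have proved only the corresponding lower bound, Eq. (2.3).

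By Eq. (1.5), the gap of the infinite system vanishes to all orders at $J'=0$. It is thus either identically zero near that point or nonanalytic there. We have not proved that it is nonzero. A gap has recently been established for the spin-1 chain that arises as $J'\to-\infty$,$^{12}$ but that result does not cover weak coupling.

We have also not reached the exponent 2/3 of Ref. 7. That estimate corresponds to $\ln(1/\Delta)\sim\Lambda/C$. The loss presumably lies in Eq. (2.7), which takes no account of the smallness of the staggered moment on the chain.

## APPENDIX

We prove the concavity of $w_N$ and Eq. (2.3). Here $\langle\cdots\rangle$ refers to the ground state of the bare chain, $\tilde H_c=H_c-E_g(0,N)$, and $s_j=2(-1)^jS^z_{jc}$.

### 1. Loops and Lee-Yang zeros

Rotate the odd spins by $\pi$ about the $y$ axis. Then $\frac14-{\bf S}_{jc}\cdot{\bf S}_{j+1,c}$ becomes $\frac12Q$, where $\langle s_3s_4|Q|s_1s_2\rangle=\delta_{s_1s_2}\delta_{s_3s_4}$.

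Expanding ${\rm Tr}\,e^{-\beta H_c}$ in powers of the operators $Q$ gives the loop representation.$^{13}$ The world lines are joined into random closed loops $\gamma$, whose distribution is invariant under translations in space and imaginary time. The variable $s_j(\tau)$ is constant on each loop, and takes the values $\pm1$ with equal probability, independently for different loops. In particular $\langle s_is_j\rangle\ge0$. We write ${\mathbb E}$ for averages in this representation.

For a space-time rectangle $B$, let $Y_B$ be the integral of $s_j(\tau)$ over $B$. Let $a_\gamma(B)$ be the length of $\gamma$ inside $B$, measured along the time direction. Then

$$
{\mathbb E}\,e^{zY_B}={\mathbb E}\prod_\gamma\cosh[za_\gamma(B)]. \tag{A1}
$$

If $B$ is all of space-time and $z=h/2$, this is the ratio of the partition functions with and without the staggered field. Its logarithm divided by $\beta N$ tends to $w_N(h)$ as $\beta\to\infty$.

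The Lee-Yang theorem of Asano and of Suzuki and Fisher$^{14}$ gives

$$
{\mathbb E}\,e^{zY_B}=\prod_n\bigl(1+z^2/y_n^2\bigr),\qquad y_n\ \text{real}. \tag{A2}
$$

Since our field may be confined to a time interval, we recall the argument. In a Trotter product each factor $1+\epsilon Q$, with $\epsilon>0$, has the fugacity polynomial

$$
(1+z_1z_3)(1+z_2z_4)+\epsilon(1+z_1z_2)(1+z_3z_4).
$$

Suppose it vanished with all $|z_i|<1$. The points $z_1,z_4,-1/z_3,-1/z_2$ would then have the negative cross ratio $-\epsilon$. They would lie on a circle, with the first two separating the last two. This is impossible, because the first two lie inside the unit disk and the last two outside.

Asano contraction joins the factors and preserves the absence of zeros for $|z_i|<1$. Hurwitz's theorem lets us set the fugacities outside $B$ equal to one and take the Trotter limit. The resulting function of $z$ is even and of exponential type, and it has only imaginary zeros. Equation (A2) is its Hadamard product.

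Equation (A2) shows that $w_N$ is nondecreasing and concave in $h^2$. Being unbounded, it is strictly increasing. This is the second property in Sec. II A. The term of order $z^4$ in Eq. (A2) also gives Newman's inequality$^{15}$

$$
{\mathbb E}Y_B^4\le3({\mathbb E}Y_B^2)^2. \tag{A3}
$$

### 2. Energy gain from one block

Let $B$ contain $L$ sites and have duration $\tau_0$. Put $V_\beta={\mathbb E}Y_B^2={\mathbb E}\sum_\gamma a_\gamma(B)^2$. By Eq. (A3),

$$
{\mathbb E}\sum_\gamma a_\gamma(B)^4\le{\mathbb E}Y_B^4\le3V_\beta^2.
$$

We use $\ln\cosh x\ge x^2/2-x^4/12$ at $z=V_\beta^{-1/2}$, and then monotonicity in $z$. This gives

$$
{\mathbb E}\sum_\gamma\ln\cosh[za_\gamma(B)]\ge\tfrac14\qquad\text{if }z^2V_\beta\ge1.
$$

Now apply Jensen's inequality to Eq. (A1) for all of space-time. The function $\ln\cosh x$ is superadditive for $x\ge0$, so disjoint translates of $B$ contribute at least 1/4 each to the logarithm. Letting $\beta\to\infty$, we obtain

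$$
w_N(h)\ge\frac{\lfloor N/L\rfloor}{4N\tau_0}\qquad\text{if }h^2V>4, \tag{A4}
$$

where

$$
V=\int_0^{\tau_0}\!\!\int_0^{\tau_0}\langle Me^{-|\tau-\tau'|\tilde H_c}M\rangle\,d\tau\,d\tau',\qquad M=\sum_{j=1}^Ls_j. \tag{A5}
$$

It remains to find a block with large $V$.

### 3. Equal-time correlations

Consider the critical random-cluster model on the square lattice with cluster weight 4. Its cluster boundaries are loops on the medial lattice, each with weight 2. Let $e_x$, $x\in{\mathbb Z}$, be a row of parallel medial edges. Let $G(d)$ be the probability that $e_0$ and $e_d$ lie on the same loop. Then

$$
\liminf_{N\to\infty}\langle s_0s_d\rangle\ge G(d). \tag{A6}
$$

This connection is known,$^{16}$ and it arises as follows. Place the loop model on a long cylinder of circumference $N$, closing the loops at both ends. Orienting the loops independently gives the six-vertex model with weights $a=b=1$, $c=2$.$^{17}$ The correlation of the arrows on $e_0$ and $e_d$, multiplied by $(-1)^d$, is the probability that these edges share a loop.

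The transfer matrix commutes with $H_c$ once the odd spins are rotated by $\pi$ about the $z$ axis.$^{18}$ The two operators then have the same positive eigenvector at zero magnetization. On the infinitely long cylinder the above probability therefore equals $\langle s_0s_d\rangle$.

As $N\to\infty$ the measure converges locally to the infinite-volume random-cluster measure, which is independent of boundary conditions.$^{19}$ Connection by a loop within a fixed box is a local event. Letting the box grow gives Eq. (A6).

Let $\pi_2(R)$ be the probability that a given site and an adjacent dual site are connected to distance $R$ by an open path and a dual-open path, respectively. Let $\pi_2(r,R)$ be the probability that two such paths cross the annulus with radii $r$ and $R$. We take three facts from Ref. 9.

(i) $\pi_2(R)=R^{-1/2+o(1)}$, and $\pi_2(r,R)$ equals $\pi_2(R)/\pi_2(r)$ up to constant factors (Theorem 1.2 and Proposition 2.2 there).

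(ii) Let one event depend on a box of radius $r$, and another on the exterior of the concentric box of radius $2r$. Their joint probability is at most a constant times the product of their probabilities (Proposition 2.3).

(iii) The number of loops of diameter at least $R$ that meet a disk of radius $R$ has an exponential tail, uniformly in $R$ (Lemma 2.6).

Call a loop large if its diameter is at least $R$. Let $n_\gamma$ count the edges among $e_1,\dots,e_R$ that lie on $\gamma$. Each edge lies on a large loop with probability at least $\pi_2(R)$, since its loop surrounds one of the two adjacent clusters. The Schwarz inequality with (iii) and (i) gives

$$
{\mathbb E}\sum_{\gamma\ \rm large}n_\gamma^2\ge{\rm const}\times[R\,\pi_2(R)]^2=R^{1+o(1)}. \tag{A7}
$$

Fix a small $\delta>0$, and consider two edges separated by $d\le R^{1-\delta}$. Suppose they lie on the same large loop. Then there are two paths from each edge to distance $d/10$, and two paths across the surrounding annulus with radii $3d$ and $R/4$. For bounded $d$, including $d=0$, we keep only the paths to distance $R/4$. By (i) and (ii) the probability is at most $(1+d)^{-1/2}R^{-1/2+o(1)}$, uniformly in $d$.

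All such pairs together contribute at most $R^{1-\delta/2+o(1)}$ to Eq. (A7). The remaining pairs must supply the rest, so that

$$
\sum_{R^{1-\delta}<d<R}G(d)\ge R^{-o(1)}.
$$

This range is covered by $O(\ln R)$ dyadic intervals. For every large $R$ there is consequently an integer $L$ with

$$
\tfrac14R^{1-\delta}\le L\le\tfrac12R,\qquad\sum_{2L\le d<4L}G(d)>R^{-\delta}. \tag{A8}
$$

Put $M'=\sum_{j=2L+1}^{5L}s_j$. Since all $\langle s_is_j\rangle$ are nonnegative, Eqs. (A6) and (A8) give, for large $N$,

$$
\langle MM'\rangle\ge LR^{-\delta}. \tag{A9}
$$

### 4. From distance to time

A correlation between distant blocks must be carried by low frequencies. To show this we use the Lieb-Robinson bound

$$
\|[s_i(t),s_j]\|\le K|t|e^{v|t|-|i-j|}\qquad(i\ne j),
$$

with a Gaussian filter, as Hastings and Koma did.$^{20}$ Here $t$ is real time, $|i-j|$ is the distance on the ring, and $K$ and $v$ do not depend on $N$.

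Set $\tau_0=L/\ln L$. We have

$$
{\rm erf}(\omega\tau_0)=\frac2\pi\int_0^\infty\frac{dt}t\,e^{-t^2/4\tau_0^2}\sin\omega t.
$$

Since $M$, $M'$, and $H_c$ are real symmetric matrices, $\langle[M(t),M']\rangle=-2i\langle M\sin(t\tilde H_c)M'\rangle$. Hence

$$
|\langle M\,{\rm erf}(\tau_0\tilde H_c)\,M'\rangle|\le\frac1\pi\int_0^\infty\frac{dt}t\,e^{-t^2/4\tau_0^2}\,\|[M(t),M']\|.
$$

For $N\ge8L$ the two blocks are at least $L$ apart. Times $t<L/2v$ contribute $O(L^3e^{-L/2})$, and later times contribute $O(L^2e^{-(\ln L)^2/16v^2})$. The total is less than one for large $L$.

The operator $M'$ is a sum of three translates of $\pm M$. Also $0\le{\rm erfc}\,x\le e^{-x}$ for $x\ge0$. The Schwarz inequality and translation invariance therefore give

$$
LR^{-\delta}-1\le\langle M\,{\rm erfc}(\tau_0\tilde H_c)\,M'\rangle\le3\langle Me^{-\tau_0\tilde H_c}M\rangle\le\frac{3V}{\tau_0^2}.
$$

With Eq. (A8), this shows that $V>R^{3-5\delta}$ for large $R$ and all sufficiently large $N$.

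Given a small $h$, choose $R=\lceil(2/h)^{2/(3-5\delta)}\rceil$. Then $h^2V>4$, and Eq. (A4) gives

$$
\liminf_{N\to\infty}w_N(h)\ge\frac1{4L\tau_0}\ge\frac1{R^2}\ge{\rm const}\times h^{4/(3-5\delta)}.
$$

Since $\delta$ is arbitrarily small, Eq. (2.3) follows.
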